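# The Exact Volatility Distribution of a Multi-share Financial Market Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Ponzi's multi-share market model show a power-law tail in the volatility distribution and superdiffusion of the index. We prove both properties for the unmodified model, in the limit of many shares followed by slow loss of confidence. The distribution of absolute returns along a single run is found explicitly. Its tail is Gaussian for inverse temperature $\beta\le2$. For every $\beta>2$ the market drives itself through an instability and the density decays as $x^{-3}$. For large $\beta$, early in the run, the variance at lag $n$ grows as $n^2/\ln n$ before becoming linear. For any finite number of shares we prove that diffusion is ultimately normal, which rules out a Lévy phase.

## 1 Introduction

The volatility of a stock index has a broad distribution, whose density has a power-law tail of exponent close to 4 [1]. The index spreads superdiffusively at short lags and normally at long ones [2]. Since the shares in an index are correlated [3], one may ask whether their interaction produces these effects.

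Ponzi and Aizawa introduced a model of $N$ shares competing for the confidence of speculators [4,5]. Its parameters are an inverse temperature $\beta$ and a rate $c$ at which confidence is lost. From a simulation at $N=200$, $\beta=80$, $c=0.001$, Ponzi [6] reported a tail exponent near 4, and a variance growing as $n^{1.5}$ up to lag $n\approx300$ and linearly afterwards. He described the results as robust for small $c$ and large $N$, and associated $\beta\approx80$ with a transition between Gaussian and Lévy statistics. As far as we know, no analytical solution has been given.

The closest theoretical idea is Sornette's sweeping of an instability [7], applied to markets by Stauffer and Sornette [8] and reviewed in [9]. In [8] a power law comes from moving a control parameter through its critical value by a prescribed rule. Kuehn [10] derived the divergence of the variance near bifurcations that are assumed non-degenerate. Instabilities caused by adaptation are studied in [11,12,13], and a crossover from superdiffusion is solved exactly in [14] for a model with power-law order sizes as input.

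In this paper we derive the sweep, its non-degeneracy and the resulting tail from the microscopic rules, which contain no power law. Theorem 1 gives the whole limiting distribution, its tail exponent and amplitude, and the threshold $\beta=2$. Theorem 2 gives the superdiffusion law. These limiting laws differ from the fits in [6]. Theorem 3 involves no limit of parameters and applies to the values simulated there.

## 2 Model

We use the rules of [6], with $N\ge2$, $0<\beta<\infty$ and $c>0$. Share $i$ carries two variables:

1) the sign $s_i(t)=\pm1$ of its excess demand;

2) a confidence $V_i(t)\in\mathbb R$.

Let $G(t)$ and $V(t)$ be their averages over shares, and put $u_i=V_i-V$. The index is $p(t)=\frac N2\sum_{r=1}^tG(r)$. Initially all variables are independent, with fair signs and with confidences uniform on $[-1,1]$. Write
$$m(u)=\tanh\beta u,\qquad q(u)=\tfrac12(1-m(u)).$$

At each step the shares reverse sign independently, with probabilities $q(u_i(t))$. A share that reverses gains confidence $s_i(t)G(t)$, and one that persists loses $c$. Let $\chi_i$ be the indicator of a reversal and $f=N^{-1}\sum_i\chi_i$. Since $N^{-1}\sum_i\chi_is_i(t)=\frac12[G(t)-G(t+1)]$,
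$$u_i(t+1)=u_i(t)+\chi_i\,[c+s_i(t)G(t)]-cf-\tfrac12G(t)[G(t)-G(t+1)].\tag{1}$$

As in [6], we measure volatility by absolute price changes. We normalize them as
$$g^N_t=\sqrt N\,G(t),\qquad X^N_t=\frac{2\,[p(t+n)-p(t)]}{\sqrt N}=g^N_{t+1}+\dots+g^N_{t+n}.$$

## 3 Exact Results. The Distribution and Diffusion of the Volatility

### 3.1 The index time series

Define a reference share $(\sigma_t,U_t)$, started from an independent fair sign and uniform confidence. It reverses with probability $q(U_t)$. Its confidence rises by $c/2$ if it reverses and falls by $c/2$ otherwise. The law of $U_t$ is symmetric, so $E\,q(U_t)=\frac12$. Put
$$\Pi h(u)=(1-q(u))h(u-\tfrac c2)+q(u)h(u+\tfrac c2),$$
$$Th(u)=(1-q(u))h(u-\tfrac c2)-q(u)h(u+\tfrac c2).$$
Thus $E[\sigma_{t+1}h(U_{t+1})\mid\sigma_t,U_t]=\sigma_t\,Th(U_t)$.

**Proposition 1.** *As $N\to\infty$, the finite-dimensional distributions of $g^N$ converge to those of the Gaussian process*
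$$g_t=\xi_t-\sum_{r<t}k(t,r)g_r,\qquad k(t,r)=E\big[q(U_r)\,(T^{t-r-1}1)'(U_r+\tfrac c2)\big].\tag{2}$$
*Here $\xi$ is centred Gaussian, with covariance $\Gamma(t,r)=E[(T^{t-r}1)(U_r)]$ for $r\le t$.*

*Proof.* Test functions $h$ are smooth and bounded, with all derivatives bounded. Let $Y^N_t(h)=N^{-1/2}\sum_is_i(t)h(u_i(t))$. We show by induction that $Y_0^N,\dots,Y_t^N$ converge jointly and that
$$N^{-1}\sum_ih(u_i(t))=Eh(U_t)+O_P(N^{-1/2}).\tag{3}$$
At $t=0$ both follow from $V(0)=O_P(N^{-1/2})$ and the central limit theorem.

For the induction step put $\hat u_i=u_i(t)+c(\chi_i-\frac12)$. By (1),
$$u_i(t+1)=\hat u_i+\chi_is_i(t)G(t)+\eta,$$
with $\eta$ common to all shares. We have $G(t)=O_P(N^{-1/2})$. Conditional independence and (3) with $h=q$ give $f=\frac12+O_P(N^{-1/2})$. Hence $\eta=O_P(N^{-1/2})$, and (3) at time $t+1$ follows from (3) for $\Pi h$.

Next write
$$N^{-1/2}\sum_is_i(t+1)h(\hat u_i)=Y^N_t(Th)+B^N_{t+1}(h).$$
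Given the past, $B^N_{t+1}(h)$ is a sum of independent centred terms of size $O(N^{-1/2})$. By (3) its conditional variance tends to
$$E\big[\big(\Pi(h^2)-(Th)^2\big)(U_t)\big].\tag{4}$$
So $B^N_{t+1}$ converges to a Gaussian field $B_{t+1}$ independent of the past.

Expand $h(u_i(t+1))$ about $\hat u_i$. The shift $\eta$ contributes $\eta[Y_t^N(Th')+B^N_{t+1}(h')]=O_P(N^{-1/2})$ to $Y^N_{t+1}(h)$, and the second-order remainder has the same size. Since $\chi_is_i(t)s_i(t+1)=-\chi_i$, the limit satisfies
$$Y_{t+1}(h)=Y_t(Th)-g_t\,E[q(U_t)h'(U_t+\tfrac c2)]+B_{t+1}(h).$$
Iterating from $g_t=Y_t(1)$ gives (2), with
$$\xi_t=Y_0(T^t1)+\sum_{r=1}^tB_r(T^{t-r}1).\tag{5}$$
The same recursion without the $g_t$ term describes independent reference shares. Hence $\xi$ has covariance $E\sigma_t\sigma_r=\Gamma(t,r)$. ∎

The proof also allows $c=c_N\to0$ at any rate: run $U_t$ in (3) at $c_N$, and let the test functions converge uniformly with each derivative. The limit is then (2) with $c=0$.

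Now let $c\to0$ in (2), and introduce the slow time $\ell_t=\beta ct/2$. The drift of $U_t$ is $-\frac c2m(U_t)$, and its martingale part has variance $O(c)$ while $\ell_t$ is bounded. By the Doob and Gronwall inequalities, $U$ converges in probability, uniformly on bounded intervals of $\ell$, to the flow
$$\sinh\beta u(\ell)=e^{-\ell}\sinh\beta u(0).\tag{6}$$
Let $\langle\cdot\rangle_\ell$ denote the average over $u(\ell)$, and set $k_j(\ell)=\langle q\,(m^{j-1})'\rangle_\ell$. Define the response function and the noise spectrum by
$$\varepsilon_\ell(z)=1+\sum_{j\ge1}k_j(\ell)z^j=1+\frac{\beta z^2}2\Big\langle\frac{(1-m)(1-m^2)}{(1-mz)^2}\Big\rangle_\ell,\qquad S_\ell(\varphi)=\Big\langle\frac{1-m^2}{|1-me^{i\varphi}|^2}\Big\rangle_\ell.\tag{7}$$
The function $\varepsilon_\ell$ is analytic for $|z|<\coth\beta$. Averaging over $\pm m$ and using (6) gives
$$\varepsilon_\ell(z)=1+\frac{z^2}2\int_0^\beta\frac{1+a(1-z)^2}{[1+a(1-z^2)]^2}\,dx,\qquad a=e^{-2\ell}\sinh^2x.\tag{8}$$

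**Lemma 1.** *Fix $\beta$ and $L$. For small $c$, $r<t$ and $\ell_t\le L$,*
$$|k(t,r)|+|\Gamma(t,r)|\le C(1+t-r)^{-3}.$$
*For fixed $j$, both $k(t,t-j)-k_j(\ell_t)$ and $\Gamma(t,t-j)-\langle m^j\rangle_{\ell_t}$ tend to zero as $c\to0$, uniformly in such $t$.*

*Proof.* The second claim follows from (6), because $T^j1\to m^j$ in $C^1$.

For the first, $|U_t|\le1+L/\beta$. We may therefore modify $m$ outside a fixed interval so that $|m|\le\lambda<1$. Let $x_d(j)=\sup|(T^j1)^{(d)}|$. Leibniz's rule gives
$$x_d(j+1)\le\min\{x_d(j),\ \lambda x_d(j)+\tfrac c2x_{d+1}(j)\}+C_d\sum_{e<d}x_e(j).$$
The first alternative gives $x_d(j)=O((1+j)^d)$.

Fix $\lambda_1\in(\lambda,1)$. For $j\le j_0=\lfloor c^{-1/2}\rfloor$ and each integer $w\ge0$, we claim
$$x_d(j)\le C_{d,w}\big(\lambda_1^j+c^{(w-d)/2}\big).$$
The case $w=0$ was just shown. The second alternative takes $w$ to $w+1$, by induction on $d$ and summation of a geometric series.

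Take $w=8$, and use the first alternative for the $O(1/c)$ steps after $j_0$. This gives $x_0(j)+x_1(j)\le C(\lambda_1^j+c^3)$ throughout, which suffices because $j=O(1/c)$. ∎

The next lemma locates the instability and shows that it is non-degenerate.

**Lemma 2.** *If $\beta\le2$, then $\varepsilon_\ell$ has no zero in $|z|\le1$ for any $\ell\ge0$, and we set $\ell_*=\infty$. If $\beta>2$, there is a unique $\ell_*\in(0,\infty)$ at which $\varepsilon_\ell$ vanishes on the unit circle. It has no zero in the closed disc for $\ell<\ell_*$, and two in the open disc for $\ell>\ell_*$. The crossing zeros $z(\ell),\overline{z(\ell)}$ are simple, and*
$$z(\ell_*)=e^{i\varphi_*},\qquad \frac\pi2<\varphi_*<\frac\pi2+\frac15,\qquad \nu:=-\frac{d|z|}{d\ell}(\ell_*)>0.$$

*Proof.* By (8), $\varepsilon_\ell(\pm1)>0$. Suppose $\varepsilon_\ell(z)=0$ with $z=e^{i\varphi}$ and $0<\varphi<\pi$.

*Step 1: a first bound on the angle.* Taking $m$ as the integration variable in (7),
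$$\varepsilon_\ell(z)-1=\frac14\int\frac{e^\ell}{\sqrt{1+(e^{2\ell}-1)m^2}}\;\frac{z^2(1-m)}{(1-mz)^2}\,dm$$
over a symmetric subinterval of $(-1,1)$. The first factor is nonincreasing in $|m|$. So $\varepsilon_\ell-1$ is a positive mixture of the functions
$$e_M(z)=\frac12\int_{-M}^M\frac{z^2(1-m)}{(1-mz)^2}dm=\operatorname{artanh}Mz-\frac{Mz(1-z)}{1-M^2z^2},\qquad0<M<1.\tag{9}$$
With $\alpha=\arctan[2M\sin\varphi/(1-M^2)]\in(0,\pi/2)$,
$$2\operatorname{Im}e_M=\alpha-\frac{1+M^2-2\cos\varphi}{|1-M^2z^2|}\,\sin\alpha.$$
For $\varphi\le\pi/2$ we have $|1-M^2z^2|\ge|1-Mz|^2\ge1+M^2-2\cos\varphi$, so $\operatorname{Im}e_M>0$. For $\varphi\ge3\pi/4$ the fraction is at least $1+1/\sqrt2>\pi/2$, so $\operatorname{Im}e_M<0$. Therefore $\psi=\varphi-\pi/2$ lies in $(0,\pi/4)$.

*Step 2: a sharper bound, and stability.* Put
$$\tau=\tan\frac\varphi2,\qquad\zeta=\frac{1-z}{1+z}=-i\tau,\qquad b=a(1-z^2)=Re^{i\psi},\qquad R=2a\cos\psi,$$
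$$F(b)=\frac{1+\zeta b}{(1+b)^2}=\frac1{1+b}+\frac{(\zeta-1)b}{(1+b)^2}.$$
By (8), the equation for a zero is
$$I:=\tfrac12\int_0^\beta F(b)\,dx=e^{-2i\psi}.\tag{10}$$
We have $-\pi/2-\psi<\arg F<0$ and $dx=\tanh x\,dR/(2R)$. Hence
$$\sin2\psi\le\frac14\int_0^\infty(-\operatorname{Im}F)\frac{dR}R=\frac{\psi+\tau}4.$$
The function $4\sin2\psi-\psi-\tan(\pi/4+\psi/2)$ is concave on $[0,\pi/4]$, and positive at $1/5$ and at $\pi/4$. Thus $\psi<1/5$ and $\tau<1.224$.

It follows that $|1+b|\ge1+1.9a$ and $|1+\zeta b|\le1+2a(1+\sin\psi)\le1+2.4a$. These bounds give $|F|\le1/(1+a)$. So $|I|<\beta/2$ always, and $|I|<1/2$ when $\ell=0$. Equation (10) is therefore impossible if $\beta\le2$ or $\ell=0$.

Since $\varepsilon_0\to1$ as $\beta\to0$, the argument principle shows that $\varepsilon_0$ has no zero in the disc for any $\beta$. It then gives the same conclusion for every $\ell$ when $\beta\le2$.

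*Step 3: every crossing is inward.* Define
$$W=-\frac12\int_0^\beta bF'(b)\,dx,\qquad J=\frac1{2(1-\sin\psi)}\int_0^\beta\frac{b\,dx}{(1+b)^2}.$$
Differentiating $\varepsilon=1+z^2I$ and using (10),
$$z^{-2}\partial_\ell\varepsilon=2W,\qquad z^{-1}\partial_z\varepsilon=2e^{-2i\psi}-J+\frac{2z^2}{1-z^2}W.$$
On the circle $\operatorname{Re}[z^2/(1-z^2)]=-\frac12$. The zero is therefore simple, with $d|z|/d\ell<0$, provided $W\ne0$ and
$$\operatorname{Re}\frac{2e^{-2i\psi}-J}W>1.\tag{11}$$

First,
$$|J|\le\frac1{4(1-\sin\psi)}\int_0^\infty\frac{dR}{|1+b|^2}=\frac{\psi}{4\sin\psi\,(1-\sin\psi)}<0.32.$$

Second, integration by parts gives
$$W=\frac14\int_0^\beta\operatorname{sech}^2x\,[F(b(x))-F(b(\beta))]\,dx.$$
The values of $F$ lie in a sector of radius 1 and opening $\pi/2+\psi$, whose diameter is below $1.56$. So $|W|<0.39$.

Third, we bound the argument of $W$. Write
$$W=\frac14\int_0^{R(\beta)}\tanh x\,D(R)\,dR,\qquad D(R)=e^{i\psi}\frac{2-\zeta+\zeta b}{(1+b)^3}.$$
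As $R$ increases, $\arg(2-\zeta+\zeta b)$ decreases and $\arg(1+b)$ increases. Thus $\arg D$ decreases from $\psi+\arctan(\tau/2)$ to $-\pi/2-\psi$. This range is shorter than $\pi$, so $W\ne0$ and $\arg W\le\psi+\arctan(\tau/2)$.

The ratio $\tanh x/\sqrt R$ is decreasing, so $W$ is a positive mixture of the integrals $W_r=\int_0^r\sqrt R\,D\,dR$. Monotonicity of $\arg D$ gives $\arg W_r\ge\arg W_\infty$. Rotating the contour and evaluating two beta integrals,
$$W_\infty=e^{-i\psi/2}\Big[(2-\zeta)\frac\pi8+\zeta\frac{3\pi}8\Big]=\frac\pi4(1+\zeta)e^{-i\psi/2},$$
which has argument $-\pi/4-\psi$. Consequently
$$-\pi/4<\arg(We^{2i\psi})\le3\psi+\arctan(\tau/2)<1.15.$$
Since $\cos1.15>0.4$, the left side of (11) exceeds $(0.8-0.32)/0.39>1$.

*Step 4: counting.* By Step 3, the number of zeros in the open disc never decreases with $\ell$, and it rises by at least two at each contact with the circle. It starts at zero. As $\ell\to\infty$, $\varepsilon_\ell\to1+\beta z^2/2$ uniformly on the closed disc, so for $\beta>2$ it ends at two. There is exactly one crossing. ∎

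### 3.2 The volatility distribution

For $0\le\ell<\ell_*$ define
$$v_n(\ell)=\frac1\pi\int_0^\pi K_n(\varphi)\frac{S_\ell(\varphi)}{|\varepsilon_\ell(e^{i\varphi})|^2}\,d\varphi,\qquad K_n(\varphi)=\frac{\sin^2(n\varphi/2)}{\sin^2(\varphi/2)}.\tag{12}$$
The proof below identifies this as the local variance of the return over lag $n$.

**Theorem 1.** *Fix $\beta>0$, $L>0$ and $n\ge1$. In a single run, let $\mathcal F(x)$ be the fraction of times $t<2L/(\beta c)$ at which $|X_t^N|\le x$. For all $x,\delta>0$,*
$$\lim_{c\to0}\limsup_{N\to\infty}\Pr\Big(\Big|\mathcal F(x)-\int_0^xP(y)\,dy\Big|>\delta\Big)=0,$$
*where*
$$P(x)=\frac1L\int_0^{\min(L,\ell_*)}\sqrt{\frac2{\pi v_n(\ell)}}\;\exp\Big(-\frac{x^2}{2v_n(\ell)}\Big)\,d\ell.\tag{13}$$

*(i) If $L<\ell_*$, and in particular whenever $\beta\le2$, then $P$ has a Gaussian tail.*

*(ii) If $\beta>2$, $L\ge\ell_*$ and $n\varphi_*\notin2\pi\mathbb Z$, then as $x\to\infty$*
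$$P(x)\sim\frac{2A_n}{L\,x^3},\qquad A_n=\frac{K_n(\varphi_*)S_{\ell_*}(\varphi_*)}{\nu\,|\varepsilon'_{\ell_*}(e^{i\varphi_*})|^2}>0.\tag{14}$$

The bounds on $\varphi_*$ imply $n\varphi_*\notin2\pi\mathbb Z$ for every $n\le10$, which includes the lag used in [6]. The run length needs no tuning. If $L>\ell_*$, the missing mass $1-\ell_*/L$ consists of returns that are infinitely large on the scale $\sqrt N$.

*Proof.* By Proposition 1 we may replace $X^N_t$ by $X_t=g_{t+1}+\dots+g_{t+n}$. It suffices to prove convergence in probability of the time average of $h(X_t)$, for Lipschitz $h$ of compact support.

*Before the instability.* Restrict to $\ell_t\le L_1<\ell_*$. On matrices indexed by these times use the submultiplicative norm
$$\|A\|=\sum_{j\in\mathbb Z}\sup_t|A(t,t-j)|.$$
Equation (2) reads $(1+k)g=\xi$. Let $\rho_j(\ell)$ be the Taylor coefficients of $1/\varepsilon_\ell$. By Lemma 2 they are continuous in $\ell$ and decay exponentially, uniformly for $\ell\le L_1$. Let $\rho$ be the lower triangular matrix with entries $\rho_{t-r}(\ell_t)$.

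Lemma 1 and dominated convergence give $\|\rho(1+k)-1\|\to0$. A Neumann series then gives $\|(1+k)^{-1}-\rho\|\to0$. The covariance of $g$ is therefore $\rho\Gamma\rho^{\mathsf T}+o(1)$ in this norm, and its norm stays bounded. Since $S_\ell$ is the Fourier series of $\langle m^{|j|}\rangle_\ell$,
$$\operatorname{Var}X_t\to v_n(\ell)\qquad\text{when }c\to0,\ t\to\infty,\ \ell_t\to\ell<\ell_*.\tag{15}$$
Jointly Gaussian variables satisfy $|\operatorname{Cov}(h(X),h(X'))|\le\operatorname{Lip}(h)^2|\operatorname{Cov}(X,X')|$. So the average of $h(X_t)$ over these times has variance $O(c)$, and (15) identifies its limit.

*After the instability.* Let $\ell_t\to\ell>\ell_*$. By (2) and (5), $X_t$ is a sum of independent contributions from $Y_0,B_1,\dots,B_{t+n}$. For fixed $j$, Lemma 1 and (4) show that the variance of the contribution of $B_{t+n-j}$ tends to $\langle(1-m^2)d_j(m)^2\rangle_\ell$, where
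$$\sum_{j\ge0}d_j(m)z^j=\frac{1+z+\dots+z^{n-1}}{(1-mz)\,\varepsilon_\ell(z)}.$$
This function has a pole inside the disc, so $\sum_jd_j(m)^2=\infty$. Fatou's lemma gives $\operatorname{Var}X_t\to\infty$, and hence $E|h(X_t)|\to0$. Times with $\ell_t$ close to $\ell_*$ form an arbitrarily small fraction of the run. This proves (13).

*The tail.* Part (i) holds because $v_n$ is positive and continuous on $[0,L]$. For (ii), factor $z-z(\ell)$ out of $\varepsilon_\ell$ in (12). The kernel $|e^{i\varphi}-z(\ell)|^{-2}$ concentrates at $\varphi_*$ as $\ell\uparrow\ell_*$, and its integral over the circle is $2\pi/(|z(\ell)|^2-1)$. Lemma 2 gives $|z(\ell)|^2-1\sim2\nu(\ell_*-\ell)$, so
$$v_n(\ell)\sim A_n/(\ell_*-\ell).$$
In particular $(\ell_*-\ell)v_n(\ell)$ lies between positive constants on $[0,\ell_*)$. Substitute $y=x^2(\ell_*-\ell)$ in (13). Dominated convergence gives
$$x^3P(x)\to\frac1L\int_0^\infty\sqrt{\frac{2y}{\pi A_n}}\,e^{-y/(2A_n)}\,dy=\frac{2A_n}L.\qquad∎$$

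### 3.3 Superdiffusion

We turn to the dependence on the lag. By (15), $v_n(0)$ is the limiting variance at times $1\ll t\ll1/c$. It is also the late-time variance of (2) at $c=0$, where that equation is time-invariant and stable. So $v_n(0)$ applies whenever $N\to\infty$ and $c\to0$, at any relative rate, followed by $t\to\infty$.

**Theorem 2.** *(i) Uniformly for $\beta\ge1$ and $2\le n\le e^{2\beta}$,*
$$v_n(0)=\frac{4n^2}\beta\Big[\frac1{\ln n}-\frac1{2\beta}+O\Big(\frac1{\ln^2n}\Big)\Big].\tag{16}$$
*(ii) For every fixed $\beta$ and $\ell<\ell_*$,*
$$\lim_{n\to\infty}\frac{v_n(\ell)}n=\frac{1+e^{-2\ell}\big(\frac{\sinh2\beta}{2\beta}-1\big)}{(1+\beta/2)^2}.\tag{17}$$

*Proof.* Let $M=\tanh\beta$ and $z=e^{i\varphi}$. Direct integration gives
$$\varepsilon_0=1+\tfrac12e_M,\qquad S_0(\varphi)=\frac{\arctan(\sinh2\beta\,\sin\varphi)}{2\beta\sin\varphi}.$$
For $M<1$, $\varepsilon_0$ does not vanish on the circle, by Lemma 2. At $M=1$ it equals $\frac34-\frac14\ln\tau+\frac i4(\frac\pi2-\tau)$, which does not vanish either. In (9), the first term dominates when $|1-Mz|$ is small, and the second when $|1+Mz|$ is small. By compactness, $|\varepsilon_0|\ge\mathrm{const}/|1+Mz|$ uniformly in $\beta\ge1$. Equation (9) also gives, for $0\le\varphi\le\pi/2$,
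$$\varepsilon_0(e^{i\varphi})=-\tfrac14\ln(\varphi+e^{-2\beta})+O(1).$$

Use these estimates in (12), together with $S_0\le C/[\beta(\sin\varphi+e^{-2\beta})]$ and $K_n\le\min(n^2,\pi^2/\varphi^2)$. The intervals $[0,e^{-2\beta}]$, $[1/n,\pi/2]$ and $[\pi/2,\pi]$ contribute $O(n^2/\beta^3)$, $O(n^2/(\beta\ln^2n))$ and $O(1/\beta)$ respectively. On $[e^{-2\beta},1/n]$,
$$\frac{K_nS_0}{\pi|\varepsilon_0|^2}=\frac{4n^2}{\beta\,\varphi\ln^2\varphi}\Big[1+O\Big(\frac1{|\ln\varphi|}+\frac{e^{-2\beta}}\varphi+n^2\varphi^2\Big)\Big].$$
Integration gives (16).

For (ii), Fejér's theorem gives the limit $S_\ell(0)/\varepsilon_\ell(1)^2$. Here $\varepsilon_\ell(1)=1+\beta/2$ by (8), and $S_\ell(0)=\langle\cosh2\beta u\rangle_\ell$ is evaluated using (6). ∎

### 3.4 Normal diffusion in a finite market

**Theorem 3.** *For every $N\ge2$, $0<\beta<\infty$ and $c>0$, there are positive constants $C_1,C_2,C_3,\gamma$ such that, for all $t\ge0$, $n\ge1$ and $x>0$,*
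$$C_1n\le\operatorname{Var}[p(t+n)-p(t)]\le C_2n,\qquad\Pr\big(|p(t+n)-p(t)|>x\sqrt n\big)\le C_3e^{-\gamma x}.$$

*Proof. Step 1: the confidences stay together.* Put $y_i=u_i-G^2/4$. Equation (1) becomes
$$y_i(t+1)-y_i(t)=\chi_i[c+s_i(t)G(t)]-cf-\tfrac14[G(t+1)-G(t)]^2.$$
Some share has $u_i\le0$, and it reverses with probability at least $\frac12$. So the conditional mean of $e^{-\beta cf}$ is at most $\lambda=\frac12(1+e^{-\beta c/N})<1$. Also $q(u)e^{\beta u}\le\frac12$. Therefore $H=\sum_ie^{\beta y_i}$ satisfies
$$E[H(t+1)\mid\text{past}]\le\lambda H(t)+\tfrac12\kappa,\qquad\kappa=Ne^{\beta(1+c)}.\tag{18}$$
Hence $\sup_tEH(t)<\infty$. Choose $K\ge\max\{2\kappa/(1-\lambda),\ 2\sup_tEH(t)\}$.

On $\{H\le K\}$ all $|u_i|$ are bounded, because $\sum_iu_i=0$. The increments (1) are bounded too. So from this set, any prescribed next three spin configurations occur with probability at least some $\delta>0$.

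*Step 2: resets are frequent.* Call $r\ge1$ a *reset* if $|G(r-1)|=|G(r)|=1$. Let $Q$ be the two-step transition kernel, killed if its final time is a reset. With $\eta=\delta/(2\kappa)$, (18) gives
$$Q(1+\eta H)\le1-\delta\,1_{\{H\le K\}}+\eta(\lambda H+\kappa).$$
The right side is $1-\delta/2+\lambda\eta H$ when $H\le K$, and at most $1+\frac12(1+\lambda)\eta H$ when $H>K$. In both cases it is at most $\lambda_2(1+\eta H)$ for a constant $\lambda_2<1$. (This is the usual weight in proofs of Harris's theorem [15].) Iterating, the probability that $(r,r+j]$ contains no reset decays exponentially in $j$, uniformly in $r$.

Divide time into segments, each beginning at time 0 or at a reset. The length $\Lambda_r$ of the segment containing $r$ then has an exponential moment, uniformly in $r$.

*Step 3: a reset randomizes the sign.* If $|G|=1$, the moves "all persist" and "all reverse" both leave every $u_i$ unchanged. They are equally likely, since
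$$\prod_i\frac{1-q(u_i)}{q(u_i)}=\exp\Big(2\beta\sum_iu_i\Big)=1.$$
The dynamics and the initial law are also invariant under $s\to-s$. So negating all spins from the start of the $j$th segment onwards preserves the law of the path and the reset times.

Write $p(t+n)-p(t)=\sum_jZ_j$, where $Z_j$ is the contribution of segment $j$. Given the segments and the $|Z_j|$, the signs of the nonzero $Z_j$ are thus independent and fair. Moreover
$$\sum_jZ_j^2\le\frac{N^2}4\sum_{r=t+1}^{t+n}\Lambda_r.$$
Using $\cosh y\le e^{y^2/2}$ and Jensen's inequality, for small $|\theta|$ we obtain
$$E\exp\Big(\theta\,\frac{p(t+n)-p(t)}{\sqrt n}\Big)\le\sup_rE\exp\big(\theta^2N^2\Lambda_r/8\big)<\infty.$$
This gives the tail bound and the upper bound on the variance.

Finally, the variance equals $E\sum_jZ_j^2$. Whenever $r$ and $r+1$ are both resets, the segment $\{r\}$ contributes $N^2/4$. For $r\ge2$ this has probability at least $\delta/2$, since $\Pr(H(r-2)\le K)\ge\frac12$. For $r=1$ it also has positive probability. Summing over $t<r\le t+n$ gives the lower bound. ∎

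## 4 Discussion

We have obtained the volatility distribution and the diffusion law of the multi-share model for large $N$ and small $c$. Loss of confidence compresses the relative confidences according to (6), and this strengthens the delayed negative feedback in (2). For $\beta>2$ an oscillation with period between 3.5 and 4 steps becomes unstable, at time $2\ell_*/(\beta c)$. The approach to that time produces the tail (14). Ponzi and Aizawa had noticed in simulations that oscillatory bursts occur when the spread of confidences is small [5], and Lemma 2 gives an exact counterpart of that observation.

In this limit a power law needs no tuning to $\beta\approx80$, and its exponent is 3 for every $\beta>2$. The early superdiffusion follows (16), which is not a pure power. The fitted values 4 and 1.5 in [6] are therefore not the exponents of these limits.

Theorem 1 takes $N\to\infty$ first and concerns runs of length of order $1/c$ from the standard initial condition. Theorem 2(i) concerns the early part of such a run. Neither determines the intermediate slopes, or the crossover lag, of a very long run at $N=200$. For that system Theorem 3 proves the reversion to normal diffusion seen in [6]. It also shows that aggregated returns cannot converge to a non-Gaussian stable law at any finite $\beta$, so the Lévy shape reported near $\beta=80$ must be confined to finite lags. The constants in Theorem 3 are far from sharp. Finding their true size, and describing the nonlinear regime after $\ell_*$, remain open problems.
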